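\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bo}{\partial M}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof of sharp stability]{A short proof of the sharp stability estimate in tensor tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
On a compact Riemannian manifold $(M,g)$ with boundary, of dimension $n\ge2$, the geodesic ray transform assigns to a symmetric 2-tensor field $f$ its integrals
\[
If(\gamma)=\int f_{ij}(\gamma(t))\dot\gamma^i(t)\dot\gamma^j(t)\dd t
\]
over the unit speed geodesics joining boundary points. It cannot detect a \textit{potential field}, that is, the symmetrized covariant derivative $du$ of a 1-form $u$ vanishing on $\bo$. When it detects everything else, it is said to be \textit{s-injective}. This happens under curvature bounds \cite{Sh}, for real analytic and for generic simple metrics \cite{SU-JAMS}, and on all smooth simple surfaces \cite{PSU}. Since $I$ linearizes the boundary distance function, quantitative forms of s-injectivity lead to local results on boundary rigidity \cite{SU-Duke,SU-JAMS}.

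Stefanov \cite{S} proved that on a simple manifold, s-injectivity implies a stability estimate with no loss of derivatives, locally uniformly in the metric. The purpose of this note is to give a simpler proof of that theorem.

The difficulty lies at the boundary. The usual parametrix for $I^*I$ recovers $f$ up to a field $du$ with $u|_{\bo}\ne0$, and the boundary values of $u$ must then be estimated and removed. We write down instead an explicit 1-form $Lf$, independent of the metric, which vanishes on $\bo$ from the start. Linear algebra with symbols then gives a parametrix that recovers $f-dLf$. The proof uses neither Korn's inequality nor an elliptic boundary value problem, and it works for $C^3$ metrics.

\section{Main Results}
\begin{definition}
A metric $g$ on $M$ is simple if $\bo$ is strictly convex and $\exp_x$ maps its domain diffeomorphically onto $M$ for every $x\in M$.
\end{definition}

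A field $f\in L^2(M)$ is \textit{solenoidal} if $(f,du)_g=0$ for all 1-forms $u\in H^1_0(M)$, where $(\cdot,\cdot)_g$ is the $L^2(M)$ product defined by $g$. Let $f^s$ be the orthogonal projection of $f$ onto the solenoidal fields. As in \cite{S}, s-injectivity means that $f\in L^2(M)$ and $If=0$ imply $f^s=0$.

Give the set of geodesics the measure appearing in Santal\'o's formula. Then $I$ is bounded on $L^2(M)$, and we can form the \textit{normal operator} $N=I^*I$. Fix a simple extension $(M_1,g)$ containing $M$ in its interior, and extend fields on $M$ by zero. Santal\'o's formula gives, see \cite{SU-Duke},
\begin{equation}\label{N}
Nf(x)=2\int_{S_xM_1}\omega\otimes\omega\int_0^\infty f\big(\dot\gamma_{x,\omega}(t),\dot\gamma_{x,\omega}(t)\big)\dd t\dd\omega,\qquad x\in M_1,
\end{equation}
where $\gamma_{x,\omega}$ is the geodesic issued from $x$ in the unit direction $\omega$. A metric $\tilde g$ close to $g$ in $C^3(M)$ will be extended as $g+E(\tilde g-g)$, with a fixed bounded extension operator $E:C^3(M)\to C^3(M_1)$. Simplicity is an open condition, so $\tilde g$ is simple on $M$ and on $M_1$.

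For smooth $g$, Stefanov and Uhlmann \cite{SU-Duke,SU-JAMS} showed that $N$ is a pseudodifferential operator of order $-1$, elliptic on solenoidal fields, and deduced a stability estimate with a loss of one derivative. The following theorem removes the loss. It is due to Stefanov \cite[Theorem~1]{S} when $g\in C^k(M)$ with $k$ large.

\begin{theorem}\label{thm}
Suppose that $g\in C^3(M)$ is simple and that its ray transform is s-injective.

(a) There is $C>0$ such that for all $f\in L^2(M)$,
\begin{equation}\label{est}
C^{-1}\|f^s\|_{L^2(M)}\le\|Nf\|_{H^1(M_1)}\le C\|f^s\|_{L^2(M)}.
\end{equation}

(b) Estimate \eqref{est} holds, with a single constant $C$, for all metrics in a $C^3(M)$ neighborhood of $g$.
\end{theorem}

The proof in \cite{S} first recovers, modulo a compact operator, the solenoidal part of $f$ relative to $M_1$. This differs from $f^s$ by a field $du$. The form $u$ is bounded in $L^2(M_1\setminus M)$ by integration along geodesics, then in $H^1(M_1\setminus M)$ by Korn's inequality, then in $H^{1/2}(\bo)$ by the trace theorem, and finally in $H^1(M)$ by solving a Dirichlet problem. Part (b) also needs the dependence of that problem on $g$. Korn's inequality and Dirichlet problems likewise underlie the Euclidean estimate of Boman and Sharafutdinov \cite{BS}. Assylbekov and Stefanov \cite{AS} start from \eqref{est} to obtain an $L^2\to H^{1/2}$ estimate for $I$. Paternain and Salo \cite{PS} derive an estimate of that type from the Pestov identity, in non-positive curvature.

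Here that chain of estimates is replaced by one formula, \eqref{L} below. It defines a left inverse $L$ of the Euclidean symmetrized gradient by averaging integrals over rays. Inverses of this kind are classical. They go back to Smith \cite{Sm}, Reshetnyak \cite{R} and, in dual form, Bogovskii \cite{B}, and they are one of the known ways to prove Korn's inequality. Their support and mapping properties are studied in \cite{CM,IMOT}; in the terminology of \cite{IMOT}, ours is of conic type. What appears to be new is the use of such an inverse to choose the gauge in the parametrix for $N$.

Theorem~\ref{thm} asks no more regularity of $g$ than of its perturbations, which has the following consequence.

\begin{corollary}\label{cor}
The set of all simple $C^3$ metrics with an s-injective ray transform is open and dense among the simple metrics in $C^3(M)$.
\end{corollary}

In \cite{S}, this set is shown to contain an open dense subset, and its openness is left undecided.

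\section{Proofs}
\subsection{Proof of Theorem~\ref{thm}(a)}
We use one smooth chart on $M_1$ in which $M$ is the closed unit ball. To get it, take normal coordinates centered in the interior $M^\circ$ of $M$. By strict convexity, the rays from the origin are transversal to $\bo$. This persists when we pass to $C^1$-close smooth coordinates, and it remains to rescale along each ray.

Sobolev norms are taken componentwise in this chart. They are equivalent to the Riemannian ones, locally uniformly in $g$. Fields may be complex valued. For a symmetric matrix $F$ we write $F(z,z)=F_{ij}z^iz^j$, and we set $(\xi\odot u)_{ij}=\frac12(\xi_iu_j+\xi_ju_i)$. The notation $A\equiv B$ means that $A-B:L^2(M)\to L^2(M_1)$ is compact.

A \textit{symbol} will be a matrix function $a(x,\xi)$ on $M_1\times(\R^n\setminus0)$, positively homogeneous of degree $0$ in $\xi$, with all $\partial_\xi^\alpha a$ continuous. As usual,
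\[
a(x,D)f(x)=(2\pi)^{-n}\int e^{\ii x\cdot\xi}a(x,\xi)\hat f(\xi)\dd\xi.
\]
We begin with two standard facts: symbols multiply modulo compact operators, and the leading part of $N$ is found by freezing the metric. Neither involves the gauge or a boundary condition. Both are proved in Section~\ref{sec_lem}, at the regularity we need.

\begin{lemma}\label{calc}
(a) For any symbol $a$, the operator $a(x,D):L^2(\R^n)\to L^2(M_1)$ has norm at most $C\sup_x\|a(x,\cdot)\|_{C^r(S^{n-1})}$, where $r=r(n)$. If $b$ is another symbol and $\chi\in C_0^\infty(M_1^\circ)$, then
\[
a(x,D)\,\chi\, b(x,D)\equiv\chi\,(ab)(x,D).
\]

(b) Let $\kappa(x,z)$ be positively homogeneous of degree $1-n$ in $z$, with all $\partial_z^\alpha\kappa$ of class $C^1$ on $M_1\times(\R^n\setminus0)$. Set
\[
T_\kappa f(x)=\int\kappa(x,z)f(x+z)\dd z,\qquad
\sigma_\kappa(x,\xi)=\int e^{\ii z\cdot\xi}\kappa(x,z)\dd z,
\]
the latter in the sense of distributions. Then $|\xi|\sigma_\kappa$ is a symbol, $T_\kappa=\sigma_\kappa(x,D)$ on $C_0^\infty(\R^n)$, and
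\[
T_\kappa\equiv0,\qquad \partial_jT_\kappa\equiv(\ii\xi_j\sigma_\kappa)(x,D).
\]
In particular, $T_\kappa:L^2(M)\to H^1(M_1)$ is bounded.
\end{lemma}

\begin{lemma}\label{normal}
Let $g\in C^3$ be simple, and set
\[
\eta(x,z)F=2\sqrt{\det g(x)}\;|z|_{g(x)}^{-n-3}\,F(z,z)\,z\otimes z.
\]
Then $N-T_\eta:L^2(M)\to H^1(M_1)$ is compact. Moreover, $N:L^2(M)\to H^1(M_1)$ depends continuously, in the operator norm, on $g\in C^3$.
\end{lemma}

We now define the gauge. Fix $\psi\in C_0^\infty(M^\circ)$ with $\int\psi\dd x=1$. For a symmetric 2-tensor field $f\in C_0^\infty(\R^n)$, let
\begin{equation}\label{L}
(Lf)_i(x)=-\int_{\R^n}(\partial_i\psi)(x-\omega)\int_0^\infty f_{jk}(x+t\omega)\,\omega^j\omega^k\dd t\dd\omega .
\end{equation}
The substitution $z=t\omega$, $r=1/t$ shows that $L=T_\lambda$, where
\[
\lambda(x,z)F=-F(z,z)\int_0^\infty(\nabla\psi)(x-rz)\,r^n\dd r .
\]
This kernel is smooth for $z\neq0$ and homogeneous of degree $1-n$, so Lemma~\ref{calc}(b) applies. We need two properties of $L$.

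First, let $f\in C_0^\infty(M^\circ)$ and $x\in\bo$. Only vectors $\omega$ with $x-\omega\in M^\circ$ contribute to \eqref{L}. For these, the ray $x+t\omega$, $t>0$, misses the ball $M$. Thus the smooth form $Lf$ vanishes on $\bo$, and by density,
\begin{equation}\label{L1}
L:L^2(M)\to H^1_0(M)\quad\text{is bounded.}
\end{equation}

Second, let $f=d_0u$, where $(d_0u)_{jk}=\frac12(\partial_ju_k+\partial_ku_j)$ and $u\in C_0^\infty(\R^n)$. The inner integral in \eqref{L} equals $-u_j(x)\omega^j$, and integration by parts gives $\int(\partial_i\psi)(x-\omega)\,\omega^j\dd\omega=\delta_i^j$. Hence $Ld_0u=u$. Since this holds for all test forms $u$, the corresponding symbols agree:
\begin{equation}\label{L2}
\sigma_\lambda(x,\xi)(\ii\xi\odot u)=u,\qquad u\in\mathbb C^n,\quad \xi\ne0.
\end{equation}

The next proposition does not require s-injectivity.

\begin{proposition}\label{par}
For every simple $g\in C^3(M)$, there are a bounded operator $Q:H^1(M_1)\to L^2(M)$ and a compact operator $K$ on $L^2(M)$ such that
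\begin{equation}\label{P}
f-dLf=QNf+Kf\quad\text{in $M$},\qquad f\in L^2(M).
\end{equation}
\end{proposition}

\begin{proof}
We have $(du)_{ij}=(d_0u)_{ij}-\Gamma_{ij}^ku_k$, so Lemma~\ref{calc}(b) gives
\[
\Id-dL\equiv p(x,D),\qquad p(x,\xi)F=F-\ii\xi\odot\sigma_\lambda(x,\xi)F.
\]
Let $\Pi(\xi)$ be the Euclidean orthogonal projection onto the $n$-dimensional space $\{\xi\odot u:\ u\in\mathbb C^n\}$. It is a symbol, and \eqref{L2} implies $p\Pi=0$.

Consider next the symbol $b=|\xi|\sigma_\eta$. Since $\eta$ is even in $z$, polar coordinates give $\sigma_\eta=\pi\int_{S^{n-1}}\eta(x,\theta)\delta(\theta\cdot\xi)\dd\theta$, that is,
\[
b(x,\xi)F=2\pi\sqrt{\det g(x)}\int_{S^{n-1}\cap\xi^\perp}|\theta|_{g(x)}^{-n-3}\,F(\theta,\theta)\,\theta\otimes\theta\dd\theta .
\]
Thus $b\Pi=0$ and $\langle bF,F\rangle\ge0$. If $\langle bF,F\rangle=0$, the polynomial $F(\theta,\theta)$ vanishes on $\xi^\perp$. It is then divisible by $\xi\cdot\theta$, which means that $F=\Pi F$. Hence $b+\Pi$ is positive definite, and $q=p(b+\Pi)^{-1}$ is a symbol. From $b=(b+\Pi)(\Id-\Pi)$ we get
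\[
qb=p(\Id-\Pi)=p .
\]
In other words, $\sum_jq_j\,\ii\xi_j\sigma_\eta=p$, where $q_j=-\ii\xi_j|\xi|^{-1}q$. Choose $\chi\in C_0^\infty(M_1^\circ)$ equal to $1$ on $M$. By Lemmas~\ref{calc} and~\ref{normal},
\[
\sum_jq_j(x,D)\,\chi\,\partial_jN\equiv\chi\,p(x,D)\equiv\chi\,(\Id-dL).
\]
Restricting to $M$, we obtain \eqref{P} with $Q=\sum_jq_j(x,D)\chi\partial_j$.
\end{proof}

The operator $N$ is bounded and annihilates potential fields, so $Nf=Nf^s$. This gives the second inequality in \eqref{est}.

The first one follows by the usual compactness argument. If it fails, there are solenoidal $f_l$ with $(f_l,f_l)_g=1$ and $Nf_l\to0$ in $H^1(M_1)$. We may assume that $f_l\to f$ weakly. Then $f$ is solenoidal and $\|If\|^2=(Nf,f)_g=0$, so $f=0$ by s-injectivity. Therefore $Kf_l\to0$, and \eqref{P} shows that $f_l-dLf_l\to0$ in $L^2(M)$. By \eqref{L1}, the field $dLf_l$ is potential, hence orthogonal to $f_l$. We arrive at the contradiction
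\[
1=(f_l,\,f_l-dLf_l)_g\to0 .
\]
This proves Theorem~\ref{thm}(a).

\subsection{Proof of Theorem~\ref{thm}(b) and Corollary~\ref{cor}}
The second inequality in \eqref{est} is locally uniform by Lemma~\ref{normal}. Suppose that the first one is not. Then there are metrics $g_l\to g$ in $C^3$, with operators $N_l$ and $d_l$, and $g_l$-solenoidal fields $f_l$ such that
\[
(f_l,f_l)_{g_l}=1,\qquad \|N_lf_l\|_{H^1(M_1)}\to0,\qquad f_l\to f\ \text{weakly}.
\]
By Lemma~\ref{normal}, $Nf_l\to0$ as well. The difference $d_l-d$ is multiplication by a matrix that tends to zero uniformly. We can therefore pass to the limit in $(f_l,d_lu)_{g_l}=0$, $u\in H_0^1(M)$, and find that $f$ is $g$-solenoidal. As before, $f=0$ and $f_l-dLf_l\to0$. By \eqref{L1}, we again get
\[
1=(f_l,\,f_l-d_lLf_l)_{g_l}\to0 .
\]
This proves Theorem~\ref{thm}(b).

Estimate \eqref{est} implies s-injectivity, so the set in Corollary~\ref{cor} is open. For density, approximate a simple metric in $C^3$ by metrics with polynomial entries in our chart, and use the theorem of \cite{SU-JAMS} that $I$ is s-injective for every real analytic simple metric.

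\subsection{Proof of Lemmas~\ref{calc} and~\ref{normal}}\label{sec_lem}
Lemma~\ref{calc} belongs to the calculus of Calder\'on and Zygmund \cite{CZ}, and we recall the classical argument. The splitting in Lemma~\ref{normal} is used for functions, with nonsmooth metrics, in \cite{KMS}; see also \cite{IKL}. Those papers need smoothing remainders, and so more derivatives of $g$. The continuity statement is a qualitative form of \cite[Proposition~4]{FSU}.

Call an operator $L^2(M)\to L^2(M_1)$ \textit{weakly singular} if its kernel is bounded by $C|x-y|^{1-n}$. By Young's inequality, the part of the kernel where $|x-y|<\varepsilon$ defines an operator of norm $O(\varepsilon)$. The rest is Hilbert--Schmidt. Hence such operators are compact. By the same splitting and dominated convergence, they converge in norm if their kernels converge pointwise off the diagonal with a common constant $C$.

\begin{proof}[Proof of Lemma~\ref{calc}]
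(a) Expand $a=\sum_l a_l(x)Y_l(\xi)$ in orthonormal spherical harmonics, ordered by degree and extended to be homogeneous of degree $0$. The norms $\|Y_l\|_\infty$ grow at most polynomially in $l$. Integrating by parts with a power of the spherical Laplacian, we get
\[
\sum_l\|a_l\|_\infty\|Y_l\|_\infty\le C\sup_x\|a(x,\cdot)\|_{C^r(S^{n-1})} .
\]
The norm bound now follows from Plancherel's theorem.

Expanding $b$ as well, we reduce the product formula to
\[
[Y_l(D),h]\,Y_{l'}(D)\equiv0,
\]
where $h$ is continuous with compact support. By uniform approximation, we may take $h\in C_0^\infty(\R^n)$. On the Fourier side, the commutator has kernel $(2\pi)^{-n}\hat h(\xi-\zeta)(Y_l(\xi)-Y_l(\zeta))$, and
\[
|Y_l(\xi)-Y_l(\zeta)|\le C_l\min\Big(1,\frac{|\xi-\zeta|}{|\zeta|}\Big)\le C_l\,\frac{1+|\xi-\zeta|}{1+|\zeta|}.
\]
By Young's inequality, $[Y_l(D),h]Y_{l'}(D)$ is bounded from $H^{-1}(\R^n)$ to $L^2(\R^n)$. The inclusion $L^2(M)\subset H^{-1}(\R^n)$ is compact, and the claim follows.

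(b) The Fourier transform takes functions that are smooth off the origin and homogeneous of degree $1-n$ to such functions of degree $-1$, continuously in $C^\infty(S^{n-1})$. To see this, cut off near $z=0$ and integrate by parts in the remaining term. Hence $|\xi|\sigma_\kappa$ is a symbol, and $T_\kappa=\sigma_\kappa(x,D)$ by Fourier inversion. Differentiating under the integral sign, we get
\begin{equation}\label{dT}
\partial_jT_\kappa=(\ii\xi_j\sigma_\kappa)(x,D)+T_{\partial\kappa/\partial x^j}
\end{equation}
on $C_0^\infty(M^\circ)$, and by density on $L^2(M)$. Both $T_\kappa$ and the last term in \eqref{dT} are weakly singular.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{normal}]
Put
\[
z=y-x,\qquad v=\exp_x^{-1}y,\qquad w=-\exp_y^{-1}x,\qquad J=\det(\partial v/\partial y)>0.
\]
The substitution $y=\exp_x(t\omega)$ in \eqref{N} shows that $N$ has kernel $JH(x,v,w)$, where
\[
H(x,v,w)F=2\sqrt{\det g(x)}\;|v|_{g(x)}^{-n-3}\,F(w,w)\,v\otimes v .
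\]
The kernel of $T_\eta$ is $H(x,z,z)$. Let $R(x,y)=JH(x,v,w)-H(x,z,z)$.

The Christoffel symbols are $C^2$, so $v$ and $w$ are $C^2$ functions of $(x,y)$. On the diagonal, $v-z$ and $w-z$ vanish together with their first derivatives. Therefore
\begin{gather*}
|v-z|+|w-z|\le C|z|^2,\qquad |\partial_xJ|\le C,\\
|\partial_x(v-z)|+|\partial_x(w-z)|+|J-1|\le C|z|.
\end{gather*}
The function $H$ is homogeneous of degree $1-n$ in $(v,w)$, and smooth in these variables for $v\ne0$. Let $H'$ be its differential in $(v,w)$. For small $z$, the mean value theorem gives
\begin{align*}
H(x,v,w)-H(x,z,z)&=O(|z|^{2-n}),\\
H'(x,v,w)-H'(x,z,z)&=O(|z|^{1-n}).
\end{align*}
In $\partial_xR$, the terms where the derivative falls on $J$ or on the first argument of $H$ are $O(|z|^{1-n})$. The others add up to
\[
JH'(x,v,w)\,\partial_x(v,w)-H'(x,z,z)\,\partial_x(z,z)=O(|z|^{1-n}).
\]
Since $R$ is $C^1$ off the diagonal, we have on all of $M_1\times M$
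\begin{equation}\label{R}
|R|\le C|z|^{2-n},\qquad|\partial_xR|\le C|z|^{1-n}.
\end{equation}
By the first bound, differentiating $R$ as a distribution produces no term on the diagonal. Thus $N-T_\eta$ and all $\partial_j(N-T_\eta)$ are weakly singular, which proves compactness.

Now let $g_l\to g$ in $C^3$. By continuous dependence for the geodesic equation and the inverse function theorem, the corresponding $v$ and $w$ converge in $C^2$. So \eqref{R} holds uniformly, and $R$ and $\partial_xR$ converge off the diagonal. Hence $N-T_\eta:L^2(M)\to H^1(M_1)$ converges in norm. Finally, each $\partial_z^\alpha\eta$ converges in $C^1(M_1\times S^{n-1})$. By \eqref{dT} and Lemma~\ref{calc}(a), $T_\eta$ converges in the same norm.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm} applies to symmetric tensors of any order $m\ge1$. In \eqref{L}, one contracts $f$ with $m$ copies of $\omega$ and replaces $\partial_i\psi$ by $\partial_{i_1}\cdots\partial_{i_{m-1}}\psi/(m-1)!$. In $\eta$ and $H$, one uses $m$-fold products and the exponent $1-n-2m$.
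\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
Y.~M. Assylbekov and P.~Stefanov.
\newblock Sharp stability estimate for the geodesic ray transform.
\newblock {\em Inverse Problems}, 36, 2020. arXiv:1806.00707.

\bibitem{B}
M.~E. Bogovskii.
\newblock Solution of the first boundary value problem for an equation of continuity of an incompressible medium.
\newblock {\em Dokl. Akad. Nauk SSSR}, 248(5):1037--1040, 1979.

\bibitem{BS}
J.~Boman and V.~Sharafutdinov.
\newblock Stability estimates in tensor tomography.
\newblock {\em Inverse Probl. Imaging}, 12(5):1245--1262, 2018.

\bibitem{CZ}
A.~P. Calder\'on and A.~Zygmund.
\newblock Singular integral operators and differential equations.
\newblock {\em Amer. J. Math.}, 79:901--921, 1957.

\bibitem{CM}
M.~Costabel and A.~McIntosh.
\newblock On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains.
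\newblock {\em Math. Z.}, 265:297--320, 2010.

\bibitem{FSU}
B.~Frigyik, P.~Stefanov, and G.~Uhlmann.
\newblock The X-ray transform for a generic family of curves and weights.
\newblock {\em J. Geom. Anal.}, 18(1), 2008.

\bibitem{IKL}
J.~Ilmavirta, A.~Kykk\"anen, and K.~Lam.
\newblock Microlocal analysis of the X-ray transform in non-smooth geometry.
\newblock arXiv:2309.12702, 2023.

\bibitem{IMOT}
P.~Isett, Y.~Mao, S.-J. Oh, and Z.~Tao.
\newblock Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory.
\newblock arXiv:2509.04617, 2025.

\bibitem{KMS}
P.~Kirkkopelto, M.~Manu, and M.~Salo.
\newblock Regularity for the geodesic X-ray transform in nonsmooth geometry.
\newblock arXiv:2606.14221, 2026.

\bibitem{PS}
G.~P. Paternain and M.~Salo.
\newblock A sharp stability estimate for tensor tomography in non-positive curvature.
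\newblock {\em Math. Z.}, 298, 2021. arXiv:2001.04334.

\bibitem{PSU}
G.~P. Paternain, M.~Salo, and G.~Uhlmann.
\newblock Tensor tomography on surfaces.
\newblock {\em Invent. Math.}, 193:229--247, 2013.

\bibitem{R}
Yu.~G. Reshetnyak.
\newblock Estimates for certain differential operators with finite-dimensional kernel.
\newblock {\em Siberian Math. J.}, 11:315--326, 1970.

\bibitem{Sh}
V.~A. Sharafutdinov.
\newblock {\em Integral geometry of tensor fields}.
\newblock VSP, Utrecht, 1994.

\bibitem{Sm}
K.~T. Smith.
\newblock Formulas to represent functions by their derivatives.
\newblock {\em Math. Ann.}, 188:53--77, 1970.

\bibitem{S}
P.~Stefanov.
\newblock A sharp stability estimate in tensor tomography.
\newblock arXiv:0803.3958, 2008.

\bibitem{SU-Duke}
P.~Stefanov and G.~Uhlmann.
\newblock Stability estimates for the X-ray transform of tensor fields and boundary rigidity.
\newblock {\em Duke Math. J.}, 123(3):445--467, 2004.

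\bibitem{SU-JAMS}
P.~Stefanov and G.~Uhlmann.
\newblock Boundary rigidity and stability for generic simple metrics.
\newblock {\em J. Amer. Math. Soc.}, 18(4):975--1003, 2005.

\end{thebibliography}

\end{document}
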